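# First-order condensation in the mode-locked random laser: exact free energy and finite-size scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the spherical mode-locked 4-phasor model of the glassy random laser for a large number $N$ of modes, with free or periodic boundary conditions on the frequencies. The solution is rigorous and uses no replica ansatz. Simulations have classified the transition as a mean-field glass transition at a finite temperature. We show that it is a first-order condensation of the intensity, at a temperature growing like $\sqrt{\ln N}$. For a single sample we obtain the exponents $\alpha=\nu_{\rm eff}=1$ and the scaling function of the specific heat. The disorder average spreads the latent heat over a logarithmic window, which no finite $\nu_{\rm eff}$ describes. The low temperature phase is localized, and the overlap between its quadruplets is trivial.

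## I. Introduction

In an amplifying medium with strong disorder, multiple scattering can replace the mirrors of a cavity and sustain laser action [1]. In some of these random lasers the spectral fluctuations from shot to shot are correlated like the states of a spin glass [2]. The theory treats the mode amplitudes as complex spherical spins with random four-body couplings, and it has been solved in the narrow-band limit, where all quadruplets interact [3].

For a comb of well resolved frequencies, four modes interact only if they obey the Frequency Matching Condition (FMC)

$$k_1-k_2+k_3-k_4=0 .\tag{1}$$

This leaves of order $N^3$ couplings and defines the Mode-Locked (ML) 4-phasor model. Its critical behaviour was first simulated in Ref. [4]. Niedda, Gradenigo, Leuzzi and Parisi [5] then fitted the disorder-averaged specific heat to

$$c_V=N^{\alpha/\nu_{\rm eff}}\,\hat f\big(N^{1/\nu_{\rm eff}}(T/T_c(N)-1)\big).\tag{2}$$

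With free boundary conditions (FBC) they found $T_c(\infty)=0.86(3)$ and $\nu_{\rm eff}=0.91(8)$. With periodic ones (PBC) they found $T_c(\infty)=0.61(3)$ and $\nu_{\rm eff}=1.2(2)$. They concluded that the data are compatible with a mean-field glass transition.

Later work kept this picture. Ref. [6] identified $N^3$ couplings as the borderline of intensity condensation, and reported a "pseudo-localized" phase whose participation ratio decays as a power of $N$. A replica treatment was given in Ref. [7]. Ref. [8] regards the spherical model as uncondensed and studies a stronger constraint.

In this work we determine the large-$N$ behaviour of the spherical model, and find that it is different. Power counting at the borderline misses a factor $\sqrt{\ln N}$ that comes from the largest couplings, and this factor decides the nature of the transition.

Some ingredients have close precedents. The function giving our free energy is the one that Gordon, Fischer and Gat found for pulse formation in ordered lasers [9]. Kim obtained a formula of the same form for spherical spin glasses with heavy-tailed couplings, where a single monomial dominates [10]. Here the couplings are Gaussian, and no such reduction is used. Separating strong from weak spins is central to Ref. [11]. The order of the ground state energy also follows from a general theorem of Dai and Wang [12].

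After defining the model in Section II, we compute the free energy in Section III. Section IV gives the universality class, and Section V describes the low temperature phase. Two estimates on the ground state are proved in the appendices.

## II. The Mode-Locked 4-phasor model

The Hamiltonian is

$$\mathcal H[\boldsymbol a]=-\frac1N\sum_{e\in Q}g_e\,\big(\bar a_{k_1}a_{k_2}\bar a_{k_3}a_{k_4}+{\rm c.c.}\big),\qquad \sum_k|a_k|^2=N .\tag{3}$$

Here $Q$ is a set of quadruplets $e=(k_1,k_2,k_3,k_4)$, and the $g_e$ are independent standard Gaussians. A different prefactor in the variance only changes the unit of temperature.

We use three properties of the graph:

- Each quadruplet has four distinct modes, and no two quadruplets have the same set of modes.
- Any three modes belong to at most three quadruplets.
- $|Q|\ge c_0N^3$ for a fixed $c_0>0$.

The second property follows from Eq. (1), read in the integers (FBC) or modulo $N$ (PBC). All three hold for the graphs of Ref. [5], which retain at least half of the allowed quadruplets. The graph is fixed, and our estimates are uniform in it.

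Set $x=\boldsymbol a/\sqrt N$, $p_k=|x_k|^2$ and

$$v_e(x)=2\,{\rm Re}\,(\bar x_{k_1}x_{k_2}\bar x_{k_3}x_{k_4}),\qquad X(x)=\sum_eg_ev_e(x),$$

so that $\mathcal H=-NX$. With $\mu$ the uniform probability on the unit sphere of $\mathbb C^N$, define

$$Z(T)=\int e^{NX/T}d\mu,\qquad U=\max_{\|x\|=1}X(x),\qquad b=\frac UT,\qquad Y=\frac XU .$$

The ground state energy per mode is $-U$. We write $Z_{\mathcal A}$ for the integral restricted to a set $\mathcal A$, $\langle\cdot\rangle$ for the thermal average, $\mathbb E$ for the disorder average, and $L=\ln N$. The specific heat of a sample is $c_V=Nb^2(\langle Y^2\rangle-\langle Y\rangle^2)$. Throughout, $N$ is large and $c,C$ are positive constants independent of $N$. "With high probability" (w.h.p.) means with probability tending to one.

Let $f_k\ge0$ with $\sum_kf_k\le1$, and let $A$ be a set of modes. The products of $f$ over all triples sum to at most $1/6$, so the second property gives

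$$\sum_{e:\,e\cap A\neq\emptyset}\ \prod_{k\in e}f_k\le\tfrac12\max_{k\in A}f_k .\tag{4}$$

The first property gives ${\rm Var}\,X(x)=|v(x)|^2\le4\sum_e\prod_{k\in e}p_k\le\|x\|^8/6$.

We use two standard facts about a function $F(g)$ [13]. First, ${\rm Var}\,F\le\mathbb E|\nabla F|^2$ (Poincaré inequality). Second, if $F$ is $\lambda$-Lipschitz, it exceeds its mean, or its median, by $t$ with probability at most $e^{-t^2/2\lambda^2}$. In particular ${\rm Var}\,U\le1/6$.

Placing all the intensity evenly on one quadruplet, with suitable phases, shows that w.h.p.

$$U\ge\tfrac18\max_e|g_e|=(1+o(1))\sqrt{3L/32}.\tag{5}$$

Appendix A supplies the matching upper bound, so that with probability $1-O(1/N)$

$$c\sqrt L\le U\le\max_{\|x\|=1}|X(x)|\le C\sqrt L .\tag{6}$$

Appendix B proves that low-energy configurations are localized. There is $c_1>0$ such that w.h.p., for all unit vectors $x$,

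$$X(x)\ge0.995\,U\quad\Longrightarrow\quad|v(x)|\ge c_1 .\tag{7}$$

## III. Free energy by removal of the strongest modes

Define

$$\psi_b(y)=by^2+\ln(1-y),\qquad\varphi(b)=\max_{0\le y<1}\psi_b(y).$$

We prove that for every fixed $T_0>0$, with probability $1-O(1/N)$,

$$\boxed{\ \sup_{T\ge T_0}\Big|\frac1N\ln Z(T)-\varphi\Big(\frac UT\Big)\Big|\le C\,L^{-1/6}\ln L .\ }\tag{8}$$

### A. Lower bound

Let $x^*$ maximize $X$. Write $x=zx^*+\sqrt{1-|z|^2}\,\xi$, with $\xi$ a unit vector orthogonal to $x^*$. Under $\mu$, the direction $\xi$ is uniform and $\mu(|z|^2\ge t)=(1-t)^{N-1}$.

Let $P$ be the projector orthogonal to $x^*$. The nonzero moments of $\xi$ that we need are $P_{kl}/(N-1)$ for $\xi_k\bar\xi_l$, and $(P_{kl}P_{mn}+P_{kn}P_{ml})/[N(N-1)]$ for $\xi_k\bar\xi_l\xi_m\bar\xi_n$. The modes of a quadruplet are distinct, so only the entries $P_{kl}=-x^*_k\bar x^*_l$ occur. The mean of $X$ at $|z|^2=t$ is therefore

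$$U\Big[t^2-\frac{4t(1-t)}{N-1}+\frac{2(1-t)^2}{N(N-1)}\Big]\ge U\Big[t^2-\frac1{N-1}\Big].$$

Jensen's inequality on $\{|z|^2\ge t\}$, optimized over $t$, gives for every sample

$$N^{-1}\ln Z\ge\varphi(b)-b/(N-1).\tag{9}$$

### B. Upper bound and typical configurations

Set

$$K=L^{1/3},\qquad m=\lceil2N\ln L/K\rceil,\qquad\eta=(\ln L)^2/K .$$

Remove the modes of $x$ in order of decreasing intensity, and let $r$ be the total intensity that remains. There are two cases.

1. Before $m$ removals, the strongest remaining mode has $p_k\le Kr/N$. We stop at the first such moment and let $x'$ be the restriction of $x$ to the removed modes.
2. Otherwise we stop after $m$ removals and put $x'=x$. In this case $r\le(1-K/N)^m\le L^{-2}$.

The *condensed fraction* $y=1-r$ depends only on the intensities. In both cases $y^2\le\|x'\|^4\le y^2+2L^{-2}$, and $X(x')\le U\|x'\|^4$.

By Eq. (4), the remainder $X(x)-X(x')$ has variance at most $2Kr/N$. Write it as $\zeta(x)\sqrt{2Kr/N}$. Then $\mathbb E\,e^{\zeta^2/4}\le\sqrt2$ for each $x$.

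The intensity outside $m$ given modes has the Beta$(N-m,m)$ law, so it is below $t$ with probability at most $\binom Nm t^{N-m}$. Summing over the choices of these modes,

$$\mu(r\le t)\le\binom Nm^2t^{N-m}\le e^{C\eta N}t^{N-m}.\tag{10}$$

Since $(1-\eta)N\le N-m-1$, Eq. (10) and Markov's inequality give, with probability $1-O(1/N)$,

$$\int r^{-(1-\eta)N}e^{\zeta^2/4}\,d\mu\le e^{C\eta N}.\tag{11}$$

Let $\mathcal G$ be the event on which Eqs. (6) and (11) hold. It does not depend on $T$, and the following estimates are uniform on it.

Use $\zeta\sqrt{2KrN}/T\le\zeta^2/8+4KrN/T^2$ and put $\epsilon_T=4K/(UT)$. For every set $\mathcal A$, Eq. (11) yields

$$N^{-1}\ln Z_{\mathcal A}\le C\eta+\sup_{\mathcal A}\Phi,\tag{12}$$

where

$$\Phi(x)=\psi_b(y)-\Big[by^2-\frac{X(x')}T\Big]-\frac{\zeta^2}{8N}+\Big[\eta|\ln r|+\epsilon_Tbr\Big].$$

The first bracket is at least $-2bL^{-2}\ge-\eta$.

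Call $x$ *typical* if $\Phi(x)\ge\varphi(b)-C'\eta$. For large enough $C'$, Eqs. (9) and (12) show that the other configurations have Gibbs probability at most $e^{-\eta N}$.

Testing $y=b/(1+b)$ gives $\varphi(b)\ge b-2-\ln(1+b)$. On the other hand,

$$\Phi\le b-(1-\epsilon_T)br-(1-\eta)|\ln r|+\eta .$$

A typical $x$ therefore has $br+|\ln r|\le C\ln(2+b)$, and its last bracket is $O(\Delta)$, with $\Delta=(\eta+\epsilon_T)\ln(2+b)$.

For all $T\ge T_0$ we have $\Delta=O(L^{-1/6}\ln L)$. For bounded $b$ we have $\Delta=O(\eta)$, because $\epsilon_T=4Kb/U^2$. Hence $\sup\Phi\le\varphi(b)+C\Delta$, which with Eq. (9) proves Eq. (8).

The same bounds show that a typical $x$ satisfies

$$\varphi(b)-\psi_b(y)\le C\Delta,\qquad\Big|by^2-\frac{X(x')}T\Big|\le C\Delta,\qquad\zeta^2\le C\Delta N .\tag{13}$$

The last inequality makes the remainder $O(\sqrt{\Delta K})=o(U)$. For $b$ bounded away from zero it follows that

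$$Y=\frac{X(x')}U+o(1)=y^2+o(1).\tag{14}$$

### C. Thermodynamics

Let $\ell\simeq1.256$ be the positive root of $e^\ell=1+2\ell$, and put

$$y_c=1-e^{-\ell}\simeq0.715,\qquad b_c=\ell/y_c^2\simeq2.455 .$$

For $b<b_c$ the maximum of $\psi_b$ is at $y=0$. For $b>b_c$ it is at $y=(1+\sqrt{1-2/b})/2$. At $b_c$ there are exactly two maxima, $0$ and $y_c$.

By Eqs. (13) and (14), the transition is first order. The condensed fraction jumps by $y_c$, and the latent heat per mode is asymptotic to $\ell$ times the transition temperature. By Eq. (6), that temperature is of order $\sqrt{\ln N}$.

At fixed $T$, instead, $b\to\infty$ and $\varphi(b)=b-\ln(2b)-1+o(1)$. Thus

$$N^{-1}\ln Z-U/T+\ln U\to\ln(T/2)-1 .$$

The left side is convex in $1/T$, so its derivative converges too, and $\langle\mathcal H\rangle/N+U\to T$. Off $\mathcal G$ we have $0\le U-\langle X\rangle\le U$, which contributes $O(\sqrt{L/N})$ to the average. Therefore

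$$\int_{T_1}^{T_2}\mathbb E\,c_V\,dT\to T_2-T_1\qquad\text{for all fixed }0<T_1<T_2.\tag{15}$$

The limiting specific heat equals one, and no singularity survives at any finite temperature.

## IV. Universality class

### A. Exponents of a single sample

The Gibbs probability of $\{Y\ge y_c^2/2\}$ increases with $b$. Define the transition temperature $T^*$ of a sample as the point where this probability is $1/2$, with $T^*=\infty$ if there is none. On $\mathcal G$ the point exists, and $b^*=U/T^*\to b_c$.

When $b\to b_c$, Eqs. (13) and (14) leave two kinds of typical configurations:

$$y=O(\eta),\ \ Y=o(1),\qquad\text{or}\qquad y=y_c+o(1),\ \ Y=y_c^2+o(1).\tag{16}$$

For the first kind we used $\varphi\ge0$ and $\psi_b(y)\le-y/2$ at small $y$. At $T^*$, the law of $Y$ thus tends to $\frac12\delta_0+\frac12\delta_{y_c^2}$.

Passing to $T=T^*(1+\tau/N)$ reweights this law by $e^{N(b-b^*)Y}$, with $N(b-b^*)\to-b_c\tau$. Since $Y$ is bounded on $\mathcal G$, the weights of the two phases tend to the ratio $1:e^{-\ell\tau}$. Computing the variance gives, uniformly for bounded $\tau$,

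$$\boxed{\ \frac1N\,c_V\big(T^*(1+\tau/N)\big)\to\frac{\ell^2}{4\cosh^2(\ell\tau/2)} .\ }\tag{17}$$

This is the two-phase scaling form of a first-order transition [14]. In the notation of Eq. (2), $\alpha=\nu_{\rm eff}=1$ for both FBC and PBC.

By monotonicity, the same argument gives

$$\langle Y\rangle=o(1)\ \text{ if }\ N(b-b^*)\to-\infty,\qquad\langle Y\rangle=y_c^2+o(1)\ \text{ if }\ N(b-b^*)\to+\infty,\tag{18}$$

as long as $b\to b_c$.

### B. Finite-size scaling of the disorder average

Simulations measure $\mathbb E\,c_V$, which is governed by the fluctuations of $T^*$. Let $T_N$ be a median of $T^*$. Since ${\rm Var}\,U\le1/6$,

$$T_N=(1+o(1))\,\mathbb EU/b_c\asymp\sqrt{\ln N},\qquad T^*/T_N\to1\ \text{ in probability}.$$

Set $\kappa_N=1/L$ if the model is invariant under cyclic shifts of the modes, and $\kappa_N=L^{-1/2}$ otherwise. The complete PBC graph with $N$ odd is invariant, since each set of four modes then admits at most one pairing that obeys the FMC.

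Let $T',T_1<T_2$ be deterministic temperatures of the form $T_N(1+o(1))$, and fix $\delta,A>0$. We prove

$$\mathbb P\big(T'\le T^*\le T'(1+\delta/L)\big)\le C\delta+o(1),\tag{19}$$

$$\mathbb P\big(|T^*/T_N-1|\ge A\kappa_N\big)\le C/A^2+o(1),\tag{20}$$

$$\frac1{T_N}\int_{T_1}^{T_2}\mathbb E\,c_V\,dT=\ell\;\mathbb P(T_1<T^*<T_2)+o(1).\tag{21}$$

The averaged peak therefore has a relative width between $1/\ln N$ and $1/\sqrt{\ln N}$. In the shift-invariant case its width is of order $1/\ln N$, and its mean height is of order $\ln N$. A window of relative width $N^{-1/\nu_{\rm eff}}$ holds a vanishing part of the latent heat, whatever the finite value of $\nu_{\rm eff}$.

*Relating $T^*$ to the free energy.* Equation (8) is too coarse on this scale, so we isolate the uncondensed phase

$$D=\{x:\ y\le L^{-3/10}\}.$$

This set does not depend on the couplings. Since $\eta\ll L^{-3/10}$, it separates the two kinds of configurations in Eq. (16), and Eq. (10) gives $\mu(D)\to1$.

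The mean of $X$ over $D$ vanishes by phase invariance. Jensen's inequality and Eq. (12) then give $-1\le\ln Z_D\le C\eta N$ for $|b-b_c|\le1$. By convexity, $d\ln Z_D/db=o(N)$ near $b_c$.

Take a deterministic $T=T_N(1+o(1))$. If $T\ge T^*$, then $D$ has Gibbs probability at least $1/2-o(1)$, so $\ln Z=\ln Z_D+O(1)$. If $T<T^*$, integrate $d\ln Z/db=N\langle Y\rangle$ from $b^*$, using Eq. (18) beyond $b^*+N^{-1/2}$. The two cases combine into

$$\ln Z=\ln Z_D+N(\ell+o(1))\,(T^*/T-1)_++O(\sqrt N).$$

On $D$ we have $|v|^2\le y^4/6+2K/N\le L^{-6/5}$. The Poincaré inequality gives ${\rm Var}\ln Z_D\le N^2L^{-6/5}/T^2=o(N^2/L^2)$. Hence, in probability,

$$\frac{\ln Z(T)-\mathbb E\ln Z_D(T)}N=(\ell+o(1))\Big(\frac{T^*}T-1\Big)_++o(1/L).\tag{22}$$

*Proof of Eq. (19).* The function $F(g)=(T/N)\ln Z$ is smooth and convex, with $\nabla F=\langle v\rangle$ and $g\cdot\nabla F=\langle X\rangle$. We bound its probability density by an argument of Nazarov [15].

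Let $\rho$ be the Gaussian density and $n$ the outer unit normal of a level surface of $F$. By convexity the outward normal rays are disjoint, and their volume element does not decrease. Thus

$$1\ge\int_{F=t}\rho\,d\sigma\int_0^\infty e^{-s\,g\cdot n-s^2/2}\,ds\ge\int_{F=t}\frac{\rho\,d\sigma}{1+(g\cdot n)_+}.$$

Restrict to the set where $|\nabla F|\ge c$ and $g\cdot\nabla F\le C\sqrt L$. By the coarea formula, the density of $F$ on this set is at most $C\sqrt L$.

Now take $T=T'/(1+\delta/L)$. On the event in Eq. (19), $T^*/T-1$ lies in $[\delta/L,3\delta/L]$. Up to probability $o(1)$, Eq. (22) then places $F$ in a deterministic interval of length $C\delta/\sqrt L$. On the same event $\langle X\rangle\le C\sqrt L$ by Eq. (6), and $|\langle v\rangle|\ge c$ by Eq. (26) below, whose proof does not use this subsection. This proves Eq. (19).

*Proof of Eq. (20).* We first show that

$${\rm Var}\,(N^{-1}\ln Z)\le C\kappa_N^2 .\tag{23}$$

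The Poincaré inequality gives ${\rm Var}\,F\le1/6$, which is the general case. In the shift-invariant case we use Talagrand's inequality [16],

$${\rm Var}\,F\le C\sum_e\frac{\|\partial_eF\|_2^2}{1+\ln(\|\partial_eF\|_2/\|\partial_eF\|_1)} .$$

Terms with $\|\partial_eF\|_1\le N^{-1/8}\|\partial_eF\|_2$ contribute at most $C/L$. The others contribute at most $CN^{1/4}\sum_e\|\partial_eF\|_1^2$.

Draw $x$ and $\tilde x$ from the Gibbs measures of two independent samples. Apply Eq. (4) with $f_k=|x_k\tilde x_k|$, and use $\mathbb E\langle p_k\rangle=1/N$:

$$\sum_e\|\partial_eF\|_1^2\le\mathbb E\Big\langle\sum_e|v_e(x)v_e(\tilde x)|\Big\rangle\le2\,\mathbb E\big\langle\max_kf_k\big\rangle\le2\Big(\sum_k\mathbb E\langle f_k^2\rangle\Big)^{1/2}=\frac2{\sqrt N}.$$

Hence ${\rm Var}\,F\le C/L$, which completes Eq. (23).

Put $s^*=(T^*/T_N-1)/\kappa_N$ and $T=T_N/(1+A\kappa_N)$. Let $W$ be the left side of Eq. (22) divided by $\kappa_N$. Then ${\rm Var}\,W\le C$ and

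$$W=(\ell+o(1))\,[A+(1+A\kappa_N)s^*]_++o(1).$$

Since $s^*$ has median zero, Chebyshev's inequality gives $|\mathbb EW-\ell A|\le C$. If $|s^*|\ge A$, then $|W-\ell A|\ge\ell A-o(1)$. A second use of Chebyshev's inequality proves Eq. (20).

*Proof of Eq. (21).* Its left side equals $\mathbb E[(U/T_N)(\langle Y\rangle_{T_1}-\langle Y\rangle_{T_2})]$. Here $0\le\langle Y\rangle\le1$, and $U/T_N\to b_c$ in mean square. By Eq. (19), w.h.p. neither $T_i$ lies within relative distance $N^{-1/2}$ of $T^*$. Equation (18) and $b_cy_c^2=\ell$ give the result.

### C. Comparison with published data

The table divides the peak temperatures of Ref. [5] by $\sqrt{2\ln|Q|}$, the leading-order size of the largest coupling. Errors are those of Ref. [5], rescaled.

| $N$ (FBC) | $T_c(N)$ | ratio | $N$ (PBC) | $T_c(N)$ | ratio |
|---|---|---|---|---|---|
| 18 | 0.55 | 0.165(12) | 18 | 0.42 | 0.119(6) |
| 32 | 0.63 | 0.161(6) | 28 | 0.49 | 0.125(5) |
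| 48 | 0.69 | 0.163(5) | 42 | 0.52 | 0.122(5) |
| 62 | 0.75 | 0.170(7) | 54 | 0.55 | 0.125(7) |
| 96 | 0.80 | 0.170(15) | 66 | 0.56 | 0.123(9) |
| 120 | 0.83 | 0.171(19) | 82 | 0.56 | 0.119(11) |

In each series the ratio is constant within errors. The drift that was extrapolated to a finite $T_c$ is thus consistent with $\sqrt{\ln N}$ growth. This is only a consistency check, since our error bounds give no information at these sizes.

## V. The low temperature phase

Let $T$ be deterministic with $T_0\le T\le C\sqrt L$, and consider samples with $T\le T^*(1-N^{-1/2})$. By Section IV A and monotonicity, $Y\ge y_c^2/2>1/4$ with Gibbs probability $1-o(1)$.

Equation (14) then gives $y\ge1/2$ and $X(x'/\|x'\|)=(1-o(1))U$, so Eq. (7) applies to $x'/\|x'\|$. The nonzero components of $v(x')$ are components of $v(x)$. Using also Eq. (4), we get

$$|v(x)|\ge|v(x')|\ge c_1/4,\qquad\max_kp_k\ge|v(x)|^2/2\ge c_1^2/32 .\tag{24}$$

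At least one mode carries a finite fraction of the total intensity, and the participation ratio $\sum_k\langle p_k^2\rangle$ stays bounded away from zero. The power-law decay reported in Ref. [6] therefore cannot persist at large $N$.

To compare replicas, integrate by parts in the couplings. This gives the exact identity

$$\mathbb E\big\langle|v-\langle v\rangle|^2\big\rangle=\frac TN\,\mathbb E\langle X\rangle=O(L/N).\tag{25}$$

Combining Eqs. (24) and (25), for all the samples considered except a set of probability $o(1)$,

$$|\langle v\rangle|\ge c_1/5 .\tag{26}$$

The overlap that enters the covariance of the Hamiltonian is the quadruplet overlap $v(x^1)\cdot v(x^2)$. By Eq. (25), for two replicas it equals $|\langle v\rangle|^2$ up to $O(\sqrt{L/N})$ in probability. So does the self-overlap. Their common value is positive by Eq. (26), and this order parameter shows no replica symmetry breaking.

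## VI. Discussion and conclusions

We have obtained the free energy of the spherical ML 4-phasor model and the finite-size scaling of its transition. Each sample condenses through a first-order transition with $\alpha=\nu_{\rm eff}=1$, at a temperature of order $\sqrt{\ln N}$. The disorder average spreads the latent heat over a logarithmic window. No transition remains at finite temperature, so the exponents of Refs. [4, 5] are effective exponents of small systems.

Dividing the couplings by a further $\sqrt{\ln N}$ makes the energy extensive and keeps $T_N$ of order one. It does not change the order of the transition.

Some questions remain open. We have not computed the constant in $\mathbb EU\asymp\sqrt{\ln N}$, which enters $T_N$ but not $b_c$, $y_c$ or $\ell$. Without shift invariance, the width of the averaged peak is only bracketed between two logarithmic scales. Our results concern equilibrium at large $N$, and they allow glassy crossovers at small sizes and metastable glassy states. They do not apply to the constraint of Ref. [8], which forbids condensation.

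## Appendix A: Energy of flat configurations

Define the multilinear form

$$G(f^1,f^2,f^3,f^4)=\sum_eg_e\,f^1_{k_1}f^2_{k_2}f^3_{k_3}f^4_{k_4},$$

so that $X=2\,{\rm Re}\,G(\bar x,x,\bar x,x)$. Splitting into real and imaginary parts, it suffices to treat real vectors. All vectors have norm at most one.

A vector is *$\theta$-flat* if its squared entries are at most $\theta$, and *$s$-sparse* if it has at most $s$ nonzero entries. If any argument is $\theta$-flat, then ${\rm Var}\,G\le3\theta$. We prove two statements, each uniform over the arguments.

**(A1)** With probability $1-O(1/N)$, $|G|\le C\sqrt L$.

**(A2)** For each $\delta>0$ there is $\theta>0$ such that, w.h.p., $|G|\le\delta\sqrt L$ whenever three arguments are $\theta$-flat.

We use a block decomposition in the spirit of Ref. [17], and Maurey's sampling method [18].

*Step 1: three sparse arguments.* With probability $1-O(1/N)$,

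$$|G(f^1,f^2,f^3,h)|\le C\|f^3\|\big(1+\sqrt{\theta sL}\big)\tag{27}$$

for all $s$ and $\theta$, all $s$-sparse $f^i$ and all $\theta$-flat $h$, in any order of the slots.

It suffices to take $s\le N$, dyadic $\theta\ge N^{-2}$ and unit $f^i$. For fixed $f^i$, the supremum over $h$ has mean at most $\sqrt3$ and Lipschitz constant at most $\sqrt{3\theta}$. Apply concentration and a union bound over a net of mesh $N^{-3}$, which has $N^{Cs}$ points. The net error is negligible, because $|G|\le\sqrt3\|g\|\le N^2$ with probability $1-O(1/N)$.

*Step 2: blocks.* Fix an integer $B\ge2$ and rank the entries of each vector by decreasing modulus. Block $j$ consists of the ranks in $[B^j,B^{j+1})$. There are at most $1+L/\ln B$ blocks.

Let $\lambda_j/B^j$ be the largest squared entry in the $j$-th blocks of the four vectors. For $j\ge1$ there are at least $B^j/2$ ranks in $(B^{j-1},B^j]$, so $\sum_j\lambda_j\le8$.

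Expand $G$ in blocks, and order the four slots by block index, breaking ties by slot number. Group the terms by the slots that come third and last, and by the block index $j$ of the third. Then $G$ is a sum of twelve series of the form

$$\sum_jG(\alpha_j,\alpha'_j,z_j,h_j),$$

up to the order of the slots. Here $z_j$ is block $j$ of one vector. The vectors $\alpha_j,\alpha'_j$ are restrictions of two others to blocks $\le j$ or $<j$, and $h_j$ is the restriction of the last to blocks $\ge j$ or $>j$.

The first three arguments are $B^{j+1}$-sparse, $h_j$ is $(\lambda_j/B^j)$-flat, and $\sum_j\|z_j\|^2\le1$. With $B=2$, Eq. (27) bounds each series by $C\sum_j\|z_j\|(1+\sqrt{2\lambda_jL})$. The Cauchy–Schwarz inequality gives (A1).

*Step 3: a single scale.* Fix a small $\gamma>0$ and put $\theta_0=\gamma^9$. We claim that w.h.p.

$$|G|\le C\sqrt{\gamma L}\tag{28}$$

whenever $s\ge1/\theta_0$, all four vectors are $s$-sparse, two are $(1/s)$-flat and a third is $\theta_0$-flat.

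Put $p^i_k=(f^i_k)^2$ and

$$d^i_k=\sum_{e:\,k_i=k}\ \prod_{j\ne i}p^j_{k_j}.$$

Draw $t=\lceil\gamma s\rceil$ independent indices from each $p^i$, assigning any missing mass to a dummy outcome. Let $\hat p^i$ be the empirical measures, and let $\hat d^i$ be built from them.

Pass from $d^i$ to $\hat d^i$ by replacing one factor at a time. Given the other two factors, each increment is a centred mean of $t$ independent nonnegative vectors. The entries of each such vector sum to at most $3$. Each entry is at most three times the smaller sup norm of the other two factors.

One of those factors comes from a $\theta_0$-flat vector. Its expected sup norm, before or after sampling, is at most $(\theta_0+1/t)^{1/2}\le\sqrt2\,\gamma^4$. Hence some outcome of the sampling satisfies

$$\sum_i\|\hat d^i-d^i\|^2\le C\gamma^4/t .$$

For this outcome define

$$S_i=\{k:p^i_k>1/t\}\cup\{k:\hat d^i_k>\gamma/s\}.$$

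Then $|S_i|\le t+3s/\gamma$. There are at most $(N+1)^{8t}\le N^{C\gamma s}$ possible families $S=(S_1,\dots,S_4)$. Writing $f|_S$ for the restricted vectors,

$${\rm Var}\,[G(f)-G(f|_S)]\le\sum_i\sum_{k\notin S_i}p^i_kd^i_k\le\frac{4\gamma}s+\frac1{\sqrt t}\sum_i\|\hat d^i-d^i\|\le\frac{C\gamma}s .$$

For each $S$, take two nets of mesh $\sqrt\gamma$, one among the restrictions $f|_S$ and one among the tuples $f$ assigned to $S$.

- The first has $e^{C_\gamma s}$ points, and on it $G(f|_S)$ has variance at most $3/s$.
- The second has $N^{Cs}$ points, and on it $G(f)-G(f|_S)$ has variance at most $C\gamma/s$.

A union bound over $S$ and the nets bounds both quantities by $C\sqrt{\gamma L}$, except with probability $N^{-\gamma s}$. These probabilities sum to $o(1)$ over $s\ge1/\theta_0$. By (A1), the net errors are also at most $C\sqrt{\gamma L}$. This proves Eq. (28).

*Step 4: proof of (A2).* Split $h_j$ into a far part, on blocks $\ge j+2$, and a near part. The far part is $(\lambda_{j+2}/B^{j+2})$-flat. By Eq. (27), the far parts contribute at most

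$$C\big[(1+L/\ln B)^{1/2}+(L/B)^{1/2}\big].$$

For the near part put $s=B^{j+2}$. After division by $B\sqrt{\lambda_j}$, both it and $z_j$ are $s$-sparse and $(1/s)$-flat. One of $\alpha_j,\alpha_j'$ is $\theta$-flat, and we take $\theta\le\theta_0$. By Eq. (28), the terms with $s\ge1/\theta_0$ total at most $CB^2\sqrt{\gamma L}$.

At most $\log_2(1/\theta_0)$ values of $j$ have $s<1/\theta_0$. For each of them, either $z_j$ or the near part is $\theta$-flat, and so has norm at most $\sqrt{\theta/\theta_0}$. By (A1) each such term is at most $C\sqrt{\theta L/\theta_0}$. Choosing $B$, $\gamma$ and $\theta$, in this order, proves (A2).

## Appendix B: Localization of low-energy configurations

We prove Eq. (7).

*Step 1: the largest variance.* Let $\Lambda$ be the maximum of $\sum_e\prod_{k\in e}p_k$ over probability vectors $p$. This is the hypergraph analogue of the quantity studied by Motzkin and Straus [19]. Suppose that a maximizer has $j$ nonzero entries.

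If $j\le5$, then $\Lambda\le\binom54/5^4=1/125$. Otherwise, note that each partial derivative on the support equals $4\Lambda$. Summing them, and using that a triple lies in at most three quadruplets, gives $4j\Lambda\le3\binom j3/j^3$. Thus $\Lambda\le(j-1)(j-2)/(8j^3)$, which decreases for $j\ge6$. In all cases

$$\Lambda\le5/432 .\tag{29}$$

*Step 2: separation of scales.* Fix a small $\varepsilon>0$. Let $\vartheta_0<1$ be given by (A2) with $\delta=\varepsilon$, and put $\vartheta_{i+1}=\varepsilon^2\vartheta_i^6$.

For any unit vector $x$ there is $i\le\varepsilon^{-2}$ such that the modes with $\vartheta_{i+1}<p_k\le\vartheta_i$ carry intensity at most $\varepsilon^2$. By (A1), deleting them changes $X$ by at most $C\varepsilon\sqrt L$.

What remains is $u+w$. The vector $u$ is supported on the set $S$ of modes with $p_k>\vartheta_i$, so $|S|\le n=\lfloor1/\vartheta_i\rfloor$. The vector $w$ is supported outside $S$, with $\max_k|w_k|\le\varepsilon n^{-3}$. Only finitely many values of $n$ occur. Let $n_*$ be the largest, and set $c_1=\varepsilon/n_*^2$.

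Assume $|v(x)|<c_1$, and sort the quadruplets by their number of modes in $S$. W.h.p. $\max_e|g_e|\le3\sqrt L$.

- Those with four modes in $S$ contribute at most $n^2\max_e|g_e|\,|v(x)|\le3\varepsilon\sqrt L$.
- Those with three number at most $n^3/2$, and contribute at most $3\varepsilon\sqrt L$.
- Those with at most one contribute at most $C\varepsilon\sqrt L$, by (A2).

Those with exactly two modes in $S$ give a real quadratic form $q_u(w)$.

*Step 3: the quadratic form for fixed $S$ and $u$.* Put $\varrho^2=1-\|u\|^2$, which we may assume positive. The quadruplets in $q_u$ define a multigraph on the modes outside $S$, of degree at most $d=2n^2$.

Call an edge open if $|g_e|>L^{1/4}$, which has probability at most $2e^{-\sqrt L/2}$. There are at most $Nd^{2t}$ trees with $t$ edges. Taking $t=\lceil3\sqrt L\rceil$, w.h.p. none of them is open, so every open cluster has at most $t$ modes.

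There are at most $N^{1+o(1)}$ connected sets of at most $t$ modes. On each of them, the unit sphere has a net of mesh $1/L$ with $N^{o(1)}$ points. For $\|w\|=\varrho$ we have ${\rm Var}\,q_u(w)\le4\Lambda$. A union bound gives, w.h.p.,

$$|q_u(w)|\le(1+o(1))\sqrt{8\Lambda L}\;\|w\|^2/\varrho^2$$

for every $w$ supported on such a set. Passing from the net to the sphere costs a factor $(1-2/L)^{-1}$, because $q_u$ is quadratic.

Decompose a general $w$ over the open clusters. The edges between clusters are closed, and they contribute at most $dL^{1/4}$. Hence, with probability $1-o(1)$ uniformly in $S$ and $u$,

$$\sup_{\|w\|\le\varrho}q_u(w)\le(1+o(1))\sqrt{8\Lambda L}.\tag{30}$$

*Step 4: all $S$ and $u$ at once.* Restrict the supremum in Eq. (30) to $\max_k|w_k|\le\varepsilon n^{-3}$. Its median still obeys the same bound. By Eq. (4), its Lipschitz constant is now at most $\sqrt2\,\varepsilon n^{-3}$.

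Round the real and imaginary parts of $u$ towards zero on a grid of mesh $1/N$. This preserves the constraint on $w$, and by (A1) it changes $q_u(w)$ by $o(1)$. There are $N^{Cn}$ rounded pairs $(S,u)$. By concentration, w.h.p. none of the restricted suprema exceeds its median by more than $C\varepsilon\sqrt L$.

Collecting the terms and using Eq. (29), w.h.p. every unit vector with $|v(x)|<c_1$ satisfies

$$X(x)\le\big(\sqrt{5/54}+C\varepsilon\big)\sqrt L,$$

with $C$ independent of $\varepsilon$. The ratio of $\sqrt{5/54}$ to the constant $\sqrt{3/32}$ in Eq. (5) is $\sqrt{80/81}<0.994$. For small enough $\varepsilon$, therefore, $X(x)<0.995\,U$. This proves Eq. (7).
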